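\documentclass[keywords]{revtex4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Deflection of Light Around (2+1) Dimensional Black Holes Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the deflection of light in globally hyperbolic, asymptotically anti-de Sitter spacetimes in (2+1) dimensions that obey the null energy condition. No symmetry is assumed and the time dependence is arbitrary. We prove that if a light ray leaves infinity at $p$ and returns at $q$, then every event lies in the causal future of $p$ or the causal past of $q$. Hence no ray emitted once a black hole is present ever comes back: there is no asymptotic bending angle for the rotating BTZ black hole, nor for any of its deformations in this class. When a ray does come back, its bending angle $\delta$ and travel time $\Delta t$ satisfy $|\delta|\le \Delta t/l-\pi$, where $l$ is the radius of curvature. This bound is attained for every $\delta\in(-\pi,\pi]$. It strengthens the Gao--Wald time delay theorem, which gives $-|\delta|\le\Delta t/l-\pi$.\\

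\noindent keywords: Black Hole; Gravitational Lensing; Null Energy Condition; Time Delay.
\end{abstract}

\maketitle

\section{Introduction}

The black hole (BH) of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ,BHTZ} is the basic solution of (2+1) dimensional gravity with cosmological constant $\Lambda=-1/l^2$. It is locally anti-de Sitter (AdS) space, but it has a mass, a spin and horizons. Once matter is added, it belongs to an infinite dimensional family of charged, hairy, distorted and collapsing spacetimes, few of which are known in closed form. All have a timelike conformal boundary, which light can reach in finite boundary time. A bending angle is defined for a ray that starts on this boundary and returns to it.

Such rays have mostly been studied one metric at a time. The BTZ geodesics were integrated by Cruz, Mart\'inez and Pe\~na \cite{Cruz}. Kala, Nandan and Sharma \cite{KNS} obtained a closed expression for the bending angle of the rotating BTZ BH by integrating the orbit equation between infinity and the distance of closest approach. Deflection has since been examined for other solutions, for example in \cite{Pandey}. The deflection and time delay by a conical defect are given in \cite{KNP}, and the existence of returning rays for static quantum BTZ BHs is analysed in \cite{Lasso}. These computations rely on the conserved energy and angular momentum of the photon.

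Less is known for general metrics. Hubeny, Liu and Rangamani \cite{HLR} related returning rays to singularities of boundary correlators. In their Appendix D they argued that the null energy condition (NEC) forbids such rays in geometries with full Poincar\'e symmetry. The closest result without symmetry is the time delay theorem of Gao and Wald \cite{GW}; see also \cite{Woolgar,EF} and the recent rigidity results of \cite{PW}. Under the NEC, the null generic condition and causality assumptions, the fastest causal curves between boundary points lie in the boundary. For a returning ray with travel time $\Delta t$ and bending angle $\delta\in(-\pi,\pi]$, this says $\Delta t\ge l(\pi-|\delta|)$. The focusing argument behind it constrains only the fastest signals, and a deflected ray is usually not one of them.

Here we obtain a constraint on every returning ray. We show that in (2+1) dimensions the NEC implies
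\begin{equation}
\Delta t\ \ge\ l\,(\pi+|\delta|), \label{main}
\end{equation}
that this is sharp, and that no ray returns if it is emitted when a BH already exists. The proof constructs a substitute for the radial coordinate and shows that it cannot fall and then rise along a light ray. It draws on three known ideas: Wall's maximin construction \cite{Wall}, the convexity of inner parallel sets in nonnegative curvature due to Cheeger and Gromoll \cite{CG}, and the envelope method of Alvarez, Lasry and Lions for viscosity solutions \cite{ALL}.

In section II we locate the turning point of the BTZ null geodesics and define the class of spacetimes to be studied. Section III constructs the radial variable and establishes its behaviour along photon orbits. The theorems on the bending of light are proved in section IV, together with examples showing that they are optimal. Section V contains our conclusions.

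\section{The BTZ BH Spacetime and Its Deformations}

The BTZ metric with mass $M>0$ and spin $|J|\le Ml$ is
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\Big(d\phi-\frac{J}{2r^2}dt\Big)^2,\qquad N^2=\frac{r^2}{l^2}-M+\frac{J^2}{4r^2}, \label{btz}
\end{equation}
with horizons $r_-\le r_+$. A photon of energy $E$ and angular momentum $L$ obeys \cite{Cruz}
\begin{equation}
\dot r^2=\Big(E-\frac{JL}{2r^2}\Big)^2-\frac{N^2L^2}{r^2}
=\Big(E^2-\frac{L^2}{l^2}\Big)\Big(1-\frac{r_0^2}{r^2}\Big),\qquad
r_0^2=\frac{ELJ-ML^2}{E^2-L^2/l^2}. \label{radial}
\end{equation}
Rays from the boundary have $E^2>L^2/l^2$. For $J\neq0$ the first form of \eqref{radial} is nonnegative at $r=r_-$, so the second form gives $r_0^2\le r_-^2$. For $J=0$ one has $r_0^2\le 0$. The turning point used in \cite{KNS} therefore never lies outside the inner horizon, and the integral up to it does not describe light that comes back to the observer. We will show that this absence of returning light depends neither on the vacuum equations nor on the symmetries of \eqref{btz}.

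We consider smooth, time oriented, three dimensional spacetimes $(\M,g)$ with the following properties.
\begin{itemize}
\item[(H1)] $\M$ is the interior of a connected manifold $\Mb$ with boundary $\scri$. For a smooth boundary defining function $\Omega$, the metric $\bar g=\Omega^2g$ extends to a locally Lipschitz Lorentzian metric on $\Mb$, for which $\scri$ is timelike.
\item[(H2)] There are a smooth function $\tau$ and a complete Riemannian metric $h$ on $\Mb$ such that $d\tau(v)\ge|v|_h$ for all future causal vectors $v$. The level sets of $\tau$ meet $\scri$ in compact sets.
\item[(H3)] $\Ric(k,k)\ge0$ for all null vectors $k$.
\end{itemize}
With Einstein's equations, (H3) is the NEC; no other use is made of field equations. The existence of $\tau$ and $h$ is global hyperbolicity in the AdS sense. By Theorem 3 of \cite{BS}, it is equivalent to the absence of closed causal curves together with compactness of $J^+(A)\cap J^-(B)$ for compact $A$ and $B$. Causal futures and pasts $J^\pm$ are taken in $\Mb$, and those of compact sets are closed.

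The region $r>r_+$ of \eqref{btz} is an example, with $\tau=t$ and $h$ a small multiple of $dt^2+N^{-4}dr^2+d\phi^2$. The low regularity in (H1) also admits the logarithmic terms of the charged BTZ BH.

Fix a smooth future timelike vector field $T$ on $\Mb$, tangent to $\scri$, with $d\tau(T)=1$. It is complete because $|T|_h\le1$. We call its integral curves \emph{worldlines}. They identify $\Mb$ with $\mathbb R\times\overline\Sigma$, where $\overline\Sigma$ is a connected surface with compact boundary and interior $\Sigma$. We write $\Pi$ for the projection to $\overline\Sigma$, and $\langle\xi,\xi\rangle=g^{ab}\xi_a\xi_b$ for covectors, with signature $(-,+,+)$. A smooth function is \emph{temporal} if its differential is positive on nonzero future causal vectors. A \emph{returning ray} is a null geodesic of $\M$ with a past endpoint $p\in\scri$ and a future endpoint $q\in\scri$.

\section{Radial Variable and Photon Orbits}

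Throughout this section we fix $p,q\in\scri$ and suppose that there is an event
\begin{equation}
a\in\M\setminus\big(J^+(p)\cup J^-(q)\big). \label{event}
\end{equation}
It will play the role of the centre. We first enclose $J^+(p)\cap J^-(q)$ in a compact region that has a hole around $a$.

\begin{lemma}\label{lens}
There are temporal functions $\tau_\pm$ on $\Mb$ such that:
(i) $W=\{\tau_-\ge0\ge\tau_+\}$ is compact and misses the worldline through $a$;
(ii) on $J^+(p)\cap J^-(q)$ we have both $\tau_->1$ and $\tau_+<-1$;
(iii) at each point of $\scri$ at least one of these two inequalities holds.
\end{lemma}

\begin{proof}
The construction is of the kind used in \cite{FS,BS}. Normalize $\tau(a)=0$. Replacing $h$ by $(h+d\tau^2)/2$, we may assume $|d\tau|_h\le\sqrt2$. Let $C_0=\scri\cap\{\tau=0\}$, $A=C_0\cup\{p\}$ and $B=C_0\cup\{q\}$. These sets are compact, and $a\notin J^+(A)\cup J^-(B)$.

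Define the cost of a Lipschitz curve as the integral of the $h$-distance from its velocity to the closed future cone. By (H2),
\begin{equation}
\text{cost}\ \le\ h\text{-length}\ \le\ (\text{change of }\tau)+3\,\text{cost}. \label{cost}
\end{equation}
Let $w_-(x)$ be the infimum of the cost of curves from $A$ to $x$, and $w_+(x)$ that of curves from $x$ to $B$. Both functions are 1-Lipschitz. Along future causal curves $w_-$ is nonincreasing and $w_+$ is nondecreasing.

Suppose $w_-(a)=0$. Minimizing curves have bounded length by \eqref{cost}, so a subsequence converges. The limit has zero cost, since the integrand is continuous and is convex in the velocity. It is thus a causal curve from $A$ to $a$, which is impossible. The same applies to $w_+$, so $w_\pm(a)\ge4b$ for some $b>0$.

Choose $\epsilon>0$ with $\epsilon|\tau|\le1$ on $A\cup B$, and set
\begin{equation}
\tilde\tau_-=\epsilon\tau+3-w_-/b,\qquad \tilde\tau_+=\epsilon\tau-3+w_+/b .
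\end{equation}
Almost everywhere, $d\tilde\tau_\pm(v)\ge\epsilon|v|_h$ for all future causal $v$. Mollifying in charts (with one-sided kernels at $\scri$) and patching with a partition of unity gives temporal functions $\tau_\pm$ with $|\tau_\pm-\tilde\tau_\pm|<1$.

Now $\tau_->1$ on $A$ and $\tau_+<-1$ on $B$. This gives (ii), and also (iii) because every worldline in $\scri$ meets $C_0$. Since $\tau_-(a)<0<\tau_+(a)$, the worldline through $a$ misses $W$. Finally $w_-+w_+\le8b$ on $W$, so by \eqref{cost} the closed set $W$ is bounded, hence compact.
\end{proof}

For a number $S>0$ define
\begin{equation}
O=S\,\max\big\{0,\ \min\{1,\tau_-,-\tau_+\}\big\}.
\end{equation}
This function vanishes outside $W$ and equals $S$ on $J^+(p)\cap J^-(q)$. If $y$ lies between $x_1$ and $x_2$ on a causal curve, then
\begin{equation}
O(y)\ge\min\{O(x_1),O(x_2)\}. \label{Oqc}
\end{equation}

We use the basic notions of viscosity theory \cite{CIL}. A covector $\xi$ is a \emph{supergradient} of a function $\psi$ at $x$ if $\xi=d\varphi(x)$ for a $C^1$ function $\varphi$ such that $\psi-\varphi$ has a local maximum at $x$. We call $\psi$ \emph{admissible} if it is upper semicontinuous on $\M$, if $0\le\psi\le O$, and if all its supergradients obey
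\begin{equation}
\langle\xi,\xi\rangle\le1. \label{sub}
\end{equation}
The zero function is admissible. The upper semicontinuous envelope of a bounded supremum of functions obeying \eqref{sub} again obeys \eqref{sub} (Lemma 4.2 of \cite{CIL}). Hence there is a largest admissible function $D$, and this is our radial variable. Informally, it measures the distance to the hole within the spacelike slice that makes this distance greatest, capped by $O$.

Maximality will be used in the following form.
\begin{itemize}
\item[(M)] If $\psi\le O$ is upper semicontinuous and obeys \eqref{sub} at every point where $\psi>D$, then $\psi\le D$.
\end{itemize}
Indeed, $\max\{D,\psi\}$ is then admissible. We also use two elementary facts. A nonnegative function has no nonzero supergradient at a point where it vanishes. A bounded upper semicontinuous function whose supergradients have Riemannian norm at most $K$ is locally $K$-Lipschitz.

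\begin{lemma}\label{basic}
(a) For each $y\in\M$, $D(y)$ is bounded independently of $S$.
(b) $D=O$ outside a compact set $Z\subset\M$, which may depend on $S$.
(c) $D$ is locally Lipschitz.
\end{lemma}

\begin{proof}
(a) For $z\in\Sigma$ let $\Psi(z)$ be the maximum of $D$ on the worldline $\Pi^{-1}(z)$. Since $W$ is compact, the maximum exists and $\Psi$ is upper semicontinuous. If $\omega\ne0$ is a supergradient of $\Psi$ at $z$, then $\Pi^*\omega$ is a supergradient of $D$ at a maximizing point, which lies in $W$. The covector $\Pi^*\omega$ annihilates the timelike vector $T$, and $\langle\cdot,\cdot\rangle$ is positive definite on such covectors. So \eqref{sub} bounds $\omega$, locally uniformly in $z$ and independently of $S$. Thus $\Psi$ is locally Lipschitz with constants independent of $S$. It vanishes at $\Pi(a)$, and $\Sigma$ is connected, which proves (a).

(b) By Lemma \ref{lens}(iii), near a given point of $W\cap\scri$ the function $O$ depends on only one of $\tau_\pm$, which we call $\tau_*$. Use coordinates $(\tau_*,z^1,z^2)$ there, with $z^1\ge0$ vanishing on $\scri$. On the level surfaces of $\tau_*$, the metric induced by $g$ is at least $c^2|dz|^2/(z^1)^2$ for some $c>0$. Fix a small $\rho>0$. For a nearby point $y$ with spatial coordinates $z_0$, put
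\begin{equation}
\psi=\min\Big\{O(y),\ c\,\ln^+\frac{\rho}{z_0^1+|z-z_0|}\Big\}
\end{equation}
on the level surface through $y$ within the chart, and $\psi=0$ elsewhere. Here $\ln^+=\max\{\ln,0\}$.

Since $z^1\le z_0^1+|z-z_0|$, the function $\psi$ is 1-Lipschitz on that surface. For any covector, $\langle\xi,\xi\rangle$ is at most the squared norm of its restriction to a spacelike surface. Hence $\psi$ is admissible, and $D(y)=O(y)$ whenever $z_0^1\le\rho e^{-S/c}$. As $W$ is compact and $D=O=0$ outside $W$, (b) follows. We enlarge $Z$ to have the form $W\cap\Pi^{-1}(Z_0)$ with $Z_0\subset\Sigma$ compact.

(c) Let $X=\chi T$ with $\chi=e^{-\nu\tau_+}-1$ and $\nu>0$. On $W$ we have $\chi\ge\nu|\tau_+|$. The flow $\Phi_\sigma$ of $X$ moves points of $W$ up their worldlines and fixes $\{\tau_+=0\}$, so it maps $W$ into itself for $\sigma\ge0$. We have
\begin{equation}
(\mathcal L_Xg^{-1})(\xi,\xi)=\chi\,(\mathcal L_Tg^{-1})(\xi,\xi)+2\nu(1+\chi)\,\xi(T)\,\langle d\tau_+,\xi\rangle . \label{lie}
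\end{equation}
For null $\xi\neq0$ the product $\xi(T)\langle d\tau_+,\xi\rangle$ is negative, because the gradient of $\tau_+$ is past timelike. Fix $\nu$ so large that \eqref{lie} is negative for all nonzero null covectors over $Z$. By compactness and homogeneity there is then $C>0$ such that, over $Z$,
\[
(\mathcal L_Xg^{-1})(\xi,\xi)\le2C\langle\xi,\xi\rangle\qquad\text{whenever }\langle\xi,\xi\rangle\ge0 .
\]
So if a covector over $Z$ obeys \eqref{sub} and is carried along by the flow, its squared norm at time $\sigma$ is at most $e^{2C\sigma}$.

Increase $C$ so that $X\tau_+\le C|\tau_+|$ on $W$. Then $O(\Phi_\sigma x)\ge e^{-C\sigma}O(x)$. Define $\psi(\Phi_\sigma x)=e^{-C\sigma}D(x)$ for $x\in W\cap\M$, and $\psi=0$ elsewhere, so that $\psi\le O$. A point $\Phi_\sigma x$ where $\psi>D$ lies in $Z$, as does the flow line from $x$ to it, so \eqref{sub} holds there. By (M),
\begin{equation}
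D(\Phi_\sigma x)\ge e^{-C\sigma}D(x),\qquad x\in W\cap\M,\quad\sigma\ge0 .
\end{equation}
Letting $\sigma\to0$, any supergradient at a point with $D>0$ satisfies $\chi\,\xi(T)\ge-CD\ge-CS|\tau_+|$, whence $\xi(T)\ge-CS/\nu$. The time reversed argument, with $\tau_-$, bounds $\xi(T)$ from above. A bound on $|\xi(T)|$ together with \eqref{sub} bounds $\xi$ on compact sets, which proves (c).
\end{proof}

The next statement is the analogue of the absence of a distance of closest approach in \eqref{radial}. It is the step that needs the NEC and three dimensions.

\begin{proposition}\label{qc}
If $y$ lies between $x_1$ and $x_2$ on a null geodesic of $\M$, then $D(y)\ge\min\{D(x_1),D(x_2)\}$.
\end{proposition}

\begin{proof}
A \emph{triple} $P$ consists of a point $y$, a future null vector $k$ at $y$ with $d\tau(k)=1$, and points $x_i=\exp_y(\lambda_ik)$ with $\lambda_1\le0\le\lambda_2$. Its duration is $\theta=\tau(x_2)-\tau(x_1)$. Let $Q_s$ be the statement that
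\begin{equation}
D(y)\ge\min\{D(x_1),D(x_2),s\} \label{Qs}
\end{equation}
for all triples. Then $Q_0$ is trivial, and $Q_s$ with $s\ge S$ is the proposition. We show that $Q_s$ implies $Q_{s+\eta}$, with $\eta>0$ independent of $s$.

\emph{Choice of constants.} Along the geodesic of a triple, let $e$ be a parallel unit spacelike vector orthogonal to $k$. Move $y$ in the direction $e$ while parallel transporting $k$. This gives a family of null geodesics whose Jacobi field is $Ye$ plus a multiple of $k$. In three dimensions the screen is spanned by $e$ alone, so
\begin{equation}
Y''=-\Ric(k,k)\,Y,\qquad Y(0)=1,\quad Y'(0)=0 . \label{jacobi}
\end{equation}
Choose $\theta_0>0$ so small that the triples with $y$ in a fixed compact neighbourhood of $Z$ and $\theta\le\theta_0$ form a compact family, along which $Y>0$. By (H3), $Y$ is then concave, so
\begin{equation}
0<Y\le1 . \label{Y}
\end{equation}
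Fix a smooth function $b(\theta)$ with $b=1$ on $[0,\theta_0/2]$ and $b(\theta_0)=0$, and put $\beta=s+\eta b$. By Lemma \ref{basic}(c) we can choose $\eta>0$, independently of $s$, such that
\begin{equation}
2\,|\beta'|\,|\langle\xi,d\tau\rangle|\le1 \label{eta}
\end{equation}
on $[0,\theta_0]$, for all supergradients $\xi$ of $D$ near the endpoints of these triples.

\emph{Step 1: short triples.} Assume $Q_s$, and define
\begin{equation}
F(y)=\sup\ \min\{D(x_1),D(x_2),\beta(\theta)\},
\end{equation}
the supremum being over triples with middle point $y$ and $\theta\le\theta_0$. We claim that $F\le D$. By \eqref{Oqc} we have $F\le O$, so $F\le D$ outside $Z$. Near $Z$ the supremum is attained and $F$ is upper semicontinuous. By (M), applied to $\max\{D,F\}$, it is enough to prove \eqref{sub} for a supergradient $d\varphi$ of $F$ at a point $y$ with $F(y)>D(y)$.

Let $P_0$ be a maximizing triple at such a point. Since $F(y)>D(y)$, it has $\lambda_1<0<\lambda_2$. It also has $\theta<\theta_0$, by $Q_s$ and $\beta(\theta_0)=s$. Thus $P_0$ is an interior point of the manifold of triples, at which
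\[
\min\{D(x_1),D(x_2),\beta(\theta)\}-\varphi(y)
\]
has a local maximum.

To write down the first order condition, let $m_j(a_1,a_2,a_3)=-j^{-1}\ln\sum_ie^{-ja_i}$. These functions tend uniformly to the minimum, and their partial derivatives $\mu_1,\mu_2,\mu_3$ are positive with sum one. In local coordinates, maximize
\begin{equation}
m_j\big(D(x_1'),D(x_2'),\beta(\theta(P))\big)-\varphi(y(P))-|P-P_0|^2-j\sum_{i=1}^2|x_i'-x_i(P)|^2
\end{equation}
over $(P,x_1',x_2')$ in a small closed neighbourhood of $(P_0,x_1,x_2)$. The maximizers converge to that point as $j\to\infty$. Since $m_j$ is smooth with positive partial derivatives, maximality in $x_i'$ shows that $\xi_i=2j(x_i'-x_i(P))/\mu_i$ is a supergradient of $D$ at $x_i'$. These covectors are bounded by Lemma \ref{basic}(c).

Now differentiate in $P$ and let $j\to\infty$ along a subsequence. We obtain weights $\mu_i\ge0$ with sum one, and covectors $\xi_i$ at $x_i$ obeying \eqref{sub} and \eqref{eta}, such that every variation of $P_0$ satisfies
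\begin{equation}
d\varphi(\dot y)=\zeta_1(\dot x_1)+\zeta_2(\dot x_2),\qquad \zeta_i=\mu_i\xi_i+(-1)^i\mu_3\beta'\,d\tau . \label{mult}
\end{equation}
Because $\langle d\tau,d\tau\rangle<0$, \eqref{sub} and \eqref{eta} give
\begin{equation}
\langle\zeta_i,\zeta_i\rangle\le\mu_i^2+\mu_i\mu_3\le(\mu_i+\mu_3/2)^2 . \label{zeta}
\end{equation}
Each of the three points can slide along the geodesic independently, so by \eqref{mult} the covectors $d\varphi$, $\zeta_1$ and $\zeta_2$ all annihilate $k$. Any such covector $\zeta$ has $\langle\zeta,\zeta\rangle=\zeta(e)^2$. We finally insert the variation \eqref{jacobi} into \eqref{mult}. By \eqref{Y} and \eqref{zeta},
\begin{equation}
|d\varphi(e)|=|Y(\lambda_1)\zeta_1(e)+Y(\lambda_2)\zeta_2(e)|\le\mu_1+\mu_2+\mu_3=1 .
\end{equation}
Hence $\langle d\varphi,d\varphi\rangle\le1$, and so $F\le D$. In particular, \eqref{Qs} holds with $s+\eta$ in place of $s$ for all triples with $\theta\le\theta_0/2$.

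\emph{Step 2: arbitrary triples.} Suppose $Q_{s+\eta}$ fails. Then on some null segment from $x_1$ to $x_2$, the minimum $d_0$ of $D$ is less than $\min\{D(x_1),D(x_2),s+\eta\}$. Let $y$ be the last point of the segment with $D(y)=d_0$. By \eqref{Oqc}, $O(y)>d_0$. Choose points $y_1$ just before $y$ and $y_2$ just after it, so that $D(y_1)\ge d_0$ and $D(y_2)>d_0$.

By continuity, $D>d_0$ near $y_2$. Apply Step 1 to the null geodesics from $y_1$ that pass near $y_2$. It shows that $D\ge d_0$ on the future light cone of $y_1$ near $y$. There the cone is a smooth surface $\{u=0\}$, with $du\ne0$ null at $y$. Since $D$ is Lipschitz, $D\ge d_0-K|u|$ near $y$ for some $K$.

In coordinates $x$ centred at $y$, consider
\begin{equation}
\psi=d_0+\rho^2/4-K|u|-|x|^2,\qquad |x|<\rho .
\end{equation}
It can exceed $D$ only where $|x|<\rho/2$. Its supergradients have the form $c\,du-d|x|^2$ with $|c|\le K$, and their squared norms tend to zero uniformly as $\rho\to0$. For small $\rho$, therefore, $\psi$ obeys \eqref{sub} and $\psi<O$. The function equal to $\max\{D,\psi\}$ on this ball and to $D$ elsewhere is then admissible, but it exceeds $D$ at $y$. This contradiction proves $Q_{s+\eta}$.
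\end{proof}

\section{The Sharp Bound for Bending Angle of Light}

We can now say where a light ray is able to return.

\begin{theorem}\label{cover}
Assume (H1)--(H3). If there is a returning ray from $p$ to $q$, then
\begin{equation}
J^+(p)\cup J^-(q)=\Mb . \label{covering}
\end{equation}
Consequently every worldline meets $J^+(p)\cap J^-(q)$.
\end{theorem}

\begin{proof}
If \eqref{covering} fails, the complement is open and nonempty, so it contains an event $a$ as in \eqref{event}. Construct $D$ for any $S>0$. The ray lies in $J^+(p)\cap J^-(q)$, where $O=S$. By Lemma \ref{basic}(b), $D=S$ on the ray near both of its ends. By Proposition \ref{qc}, $D=S$ on the whole ray. Since $S$ is arbitrary, this contradicts Lemma \ref{basic}(a).

Each worldline is now covered by the closed sets $J^+(p)$ and $J^-(q)$. It is contained in neither, because $\tau$ takes all real values on it. As it is connected, it meets their intersection.
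\end{proof}

\begin{corollary}\label{capture}
Assume (H1)--(H3).
(i) If $\overline\Sigma$ is noncompact, as for the exterior region of the BTZ BH, there are no returning rays.
(ii) If some event of the BH region $\mathcal B=\Mb\setminus J^-(\scri)$ is not in $J^+(p)$, no ray from $p$ returns. In particular, if $\mathcal B$ meets the slice $\tau=\tau_0$, no ray emitted from $\scri$ at $\tau\ge\tau_0$ returns.
\end{corollary}

\begin{proof}
Suppose a ray returns from $p$ to $q$. By Theorem \ref{cover}, the compact set $J^+(p)\cap J^-(q)$ projects onto $\overline\Sigma$, which proves (i). Since $\mathcal B$ is disjoint from $J^-(q)$, \eqref{covering} gives $\mathcal B\subset J^+(p)$, which proves (ii).
\end{proof}

To turn \eqref{covering} into a bound on the bending angle we need to know that the bulk offers no shortcuts. This is the conclusion of Gao and Wald \cite{GW}. We derive it from Theorem \ref{cover}, so that the null generic condition is not needed.

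\begin{lemma}\label{shortcut}
Two points of $\scri$ that are joined by a causal curve in $\Mb$ are joined by a causal curve in $\scri$.
\end{lemma}

\begin{proof}
Call a causal curve \emph{prompt} if no causal curve from its initial point reaches the worldline of its final point earlier. Since $\bar g$ is Lipschitz, a compact causal curve remains causal when each of its points is slid down its worldline by $\epsilon e^{-K\tau}$, for $K$ large and $\epsilon$ small. So an earlier start always permits an earlier arrival. It follows that every subarc of a prompt curve is prompt. Its arcs in $\M$ are then null geodesics, since otherwise they would contain two timelike separated points.

Consider a prompt returning ray from $p$ to $q$. By Theorem \ref{cover}, there is a causal curve from $p$ to $q$ through a point of $\scri$ other than $p$ and $q$. This curve is also prompt. We claim that it lies in $\scri$. Otherwise it contains a returning ray from $p'$ to $q'$, with $p'\neq p$ or $q'\ne q$, and we apply Theorem \ref{cover} to that ray. If $p'\ne p$, a point just after $p$ on its worldline is not in $J^+(p')$, so it is in $J^-(q')\subset J^-(q)$. If $q'\neq q$, a point just before $q$ on its worldline is not in $J^-(q')$, so it is in $J^+(p')\subset J^+(p)$. Either case contradicts promptness, and the claim follows.

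Now let $x,x'\in\scri$ with $x'\in J^+(x)$. Join $x$ to the earliest point of $J^+(x)$ on the worldline of $x'$. This curve is prompt, so each of its maximal arcs in $\M$ can be replaced by a causal curve in $\scri$. If there are infinitely many, we replace them successively; parametrized by $\tau$, the curves are 1-Lipschitz and converge uniformly to a causal curve in $\scri$. Continuing up the worldline to $x'$ completes the proof.
\end{proof}

Suppose now that each component of $\scri$ is conformal to the standard cylinder $-dt^2+l^2d\phi^2$, with $\phi\sim\phi+2\pi$. By Lemma \ref{shortcut}, both ends of a returning ray lie on the same component. Its travel time and bending angle are defined by
\begin{equation}
\Delta t=t_q-t_p,\qquad \phi_q-\phi_p\equiv\pi+\delta\pmod{2\pi},\qquad -\pi<\delta\le\pi .
\end{equation}
In empty AdS space every ray has $\Delta t=\pi l$ and $\delta=0$.

\begin{theorem}\label{bend}
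Under (H1)--(H3), with this boundary geometry, every returning ray satisfies
\begin{equation}
|\delta|\ \le\ \frac{\Delta t}{l}-\pi . \label{bound}
\end{equation}
For each $\delta\in(-\pi,\pi]$, equality is attained in a smooth spacetime satisfying these assumptions.
\end{theorem}

\begin{proof}
Consider the boundary line $\phi=\phi_p+\pi$. By Lemma \ref{shortcut}, it meets $J^+(p)$ in the set $t\ge t_p+\pi l$ and meets $J^-(q)$ in the set $t\le t_q-l|\delta|$. By Theorem \ref{cover} these two sets cover the line, which gives \eqref{bound}.

For equality, consider
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\phi^2,\qquad f=\frac{r^2}{l^2}-m(r^2). \label{star}
\end{equation}
Here $R^t{}_t=R^r{}_r=-(f''+f'/r)/2$ and $R^\phi{}_\phi=-f'/r$. For a null vector with angular momentum $L$ this gives
\begin{equation}
\Ric(k,k)=\frac{L^2}{2r^2}\Big(f''-\frac{f'}{r}\Big)=-2L^2\,m''(r^2). \label{nec}
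\end{equation}
Let $1/2\le\alpha\le1$. Take $m$ smooth and concave, with $m(0)=-1$ and $m=-\alpha^2$ for $r\ge r_s$. Then $f>0$, and \eqref{star} is a regular star that satisfies (H1)--(H3).

A ray with $|L|/E$ just below $l$ stays in $r>r_s$. In the variables $(\alpha t,\,r/\alpha,\,\alpha\phi)$ the metric there is that of empty AdS space. So the ray has $\Delta t=\pi l/\alpha$ and sweeps out the angle $\pm\pi/\alpha$, as for a conical defect \cite{KNP}. Both sides of \eqref{bound} equal $\pi/\alpha-\pi$, which takes every value in $[0,\pi]$, and both senses of rotation occur.
\end{proof}

Neither the NEC nor the restriction to three dimensions can be dropped from Theorem \ref{cover}. Take \eqref{star} with $f=r^2/l^2+1-r_g/r$ and $r_g>0$, outside its horizon. The radial equation is $\dot r^2=E^2-L^2f/r^2$, and $f/r^2>1/l^2$ for $r>r_g$. Rays with $|L|/E$ just below $l$ therefore turn back outside the horizon and return. As a (2+1) dimensional metric, this BH violates the NEC by \eqref{nec}. It is also the totally geodesic equatorial plane of the four dimensional Schwarzschild--AdS BH, which satisfies the NEC.

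\section{Conclusions}

We have studied the bending of light in (2+1) dimensional AdS spacetimes obeying the NEC, with no assumption of symmetry or stationarity. For the rotating BTZ BH, the distance of closest approach never lies outside the inner horizon, so there is no bending angle to observe at infinity. Corollary \ref{capture} shows that the same holds throughout this class. Once a BH is present, no arrangement or motion of matter around it can send a ray from infinity back to infinity.

When a ray does return, its bending angle is at most its time delay relative to empty AdS space, measured in units of $l$. Rays passing outside a static star attain this bound. The two ends of a returning ray cannot both be spacelike separated from one boundary point, so they never lie in a common open Poincar\'e patch. For spacetimes satisfying (H1)--(H3), this removes the symmetry assumption from the no-return result of \cite{HLR}.

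Our results have three limitations. Without a preferred centre, the bending angle is defined only modulo $2\pi$. We have shown that light does not return in the presence of a BH, but not that every ray crosses the horizon. Finally, the proof uses the NEC pointwise, through \eqref{Y}, and we do not know whether an averaged condition would suffice.

\begin{thebibliography}{99}
\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. \textbf{69}, 1849 (1992).
\bibitem{BHTZ} M. Ba\~nados, M. Henneaux, C. Teitelboim and J. Zanelli, Phys. Rev. D \textbf{48}, 1506 (1993).
\bibitem{Cruz} N. Cruz, C. Mart\'inez and L. Pe\~na, Class. Quantum Grav. \textbf{11}, 2731 (1994).
\bibitem{KNS} S. Kala, H. Nandan and P. Sharma, \emph{Deflection of light around a rotating BTZ black hole}, arXiv:2010.16183.
\bibitem{Pandey} R. Pandey, S. Kala, A. Abebe, H. Nandan and G. G. L. Nashed, \emph{Light deflection and greybody bound around a BTZ-ModMax black hole in plasma medium}, arXiv:2605.05264.
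\bibitem{KNP} M. Kulaxizi, G. S. Ng and A. Parnachev, \emph{Black holes, heavy states, phase shift and anomalous dimensions}, arXiv:1812.03120.
\bibitem{Lasso} O. Lasso Andino, A. Le\'on-Arteaga and G. Ram\'irez-Ulloa, \emph{Photon spheres and bulk probes in AdS$_3$/CFT$_2$: the quantum BTZ black hole}, arXiv:2603.09169.
\bibitem{HLR} V. E. Hubeny, H. Liu and M. Rangamani, JHEP \textbf{01} (2007) 009, arXiv:hep-th/0610041.
\bibitem{GW} S. Gao and R. M. Wald, Class. Quantum Grav. \textbf{17}, 4999 (2000), arXiv:gr-qc/0007021.
\bibitem{Woolgar} E. Woolgar, Class. Quantum Grav. \textbf{11}, 1881 (1994), arXiv:gr-qc/9404019.
\bibitem{EF} N. Engelhardt and S. Fischetti, \emph{The gravity dual of boundary causality}, arXiv:1604.03944.
\bibitem{PW} G. P. Paternain and E. Woolgar, \emph{Conformal boundary rigidity from null geodesic travel times}, arXiv:2606.28689.
\bibitem{Wall} A. C. Wall, Class. Quantum Grav. \textbf{31}, 225007 (2014), arXiv:1211.3494.
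\bibitem{CG} J. Cheeger and D. Gromoll, Ann. of Math. \textbf{96}, 413 (1972).
\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, J. Math. Pures Appl. \textbf{76}, 265 (1997).
\bibitem{BS} P. Bernard and S. Suhr, Commun. Math. Phys. \textbf{359}, 467 (2018), arXiv:1512.08410.
\bibitem{FS} A. Fathi and A. Siconolfi, Math. Proc. Cambridge Philos. Soc. \textbf{152}, 303 (2012).
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, Bull. Amer. Math. Soc. \textbf{27}, 1 (1992).
\end{thebibliography}

\end{document}
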